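# Casimir force in Gödel-type space-times and its attractive character in rotating backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract** The Casimir pressure of a scalar field on two Dirichlet plates normal to the rotation axis is obtained exactly, at any temperature, in all Gödel-type space-times of the hyperbolic and linear classes. It is attractive at every separation, so the repulsion reported for these space-times does not occur. We then prove attraction for plates of arbitrary profile in any stationary tube that has a translational symmetry and spacelike time slices. In such a tube, frame dragging can only strengthen the force. For infinite plates, this strengthening holds at all separations if and only if there are no closed time-like curves.

## 1 Introduction

Gödel's solution of 1949 [1] is the standard example of a homogeneous rotating universe. It belongs to the two-parameter family of Rebouças and Tiomno [2], which contains members with and without closed time-like curves. The scalar modes of these space-times are related to Landau levels [3–5]. The one-loop effective action of the Gödel universe without plates was studied in [4,6].

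Khodabakhshi and Shojai [7] considered two plates normal to the rotation axis. They reported that the thermal Casimir force turns repulsive when the separation is comparable with the rotation scale, and used this force as a source of cosmological inhomogeneity (see also [8]). Santos and Khanna [9] treated Gödel-type metrics with a propagator of Minkowski form and found repulsion above a critical temperature. For stationary axisymmetric metrics, repulsion has been inferred from the sign of a mean energy density in a constant-metric approximation [10].

In flat space, mirror-symmetric bodies attract [11], and the worldline method explains attraction for Dirichlet scalars by counting Brownian loops [12,13]. These results do not settle the rotating case. Rotation breaks time reversal, and for non-reciprocal bodies this is known to produce repulsive contributions [14].

Here we determine the sign in the presence of rotation. In Sect. 2 we compute the exact pressure in the configuration of [7], for arbitrary vorticity and curvature. In Sect. 3 we treat finite plates of arbitrary profile in a general stationary background. This covers all three coordinate directions of the Gödel universe and gives an inequality for the effect of rotation. Section 4 discusses the consequences for the induced inhomogeneity. We use $\hbar=c=k_B=1$ and $\beta=1/T$, and negative forces are attractive.

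## 2 Finite temperature Casimir force in Gödel-type space-times

Consider the line element

$$ds^2=(dt+A)^2-d\sigma^2-dz^2 .\tag{1}$$

Here $d\sigma^2$ is the plane of constant curvature $-\alpha^2\le0$, and $dA$ is $2\Omega\ge0$ times its area form. The field obeys $(\Box+m^2)\phi=0$, with any curvature coupling included in $m^2$. We define

$$\gamma^2=4\Omega^2-\alpha^2,\qquad \mu^2=m^2+\frac{\alpha^2}{4},\tag{2}$$

and assume $\mu^2\ge0$. Closed time-like curves exist exactly when $\gamma^2>0$ [2]. The Gödel universe has $\Omega=\alpha/\sqrt2$, so $\gamma=\alpha$. Its minimally and conformally coupled fields both satisfy $\mu^2>0$.

Place Dirichlet plates at $z=0$ and $z=d$, with the same temperature on both sides of each. A standing wave $\sin kz$ defines a $(2+1)$-dimensional field of squared mass $m^2+k^2$. Let $g(k)$ be its thermal mean square, which is constant by homogeneity. On a plate, $T_{zz}=\frac12(\partial_z\phi)^2$ for any curvature coupling. The inner pressure minus the outer one is therefore

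$$P=\frac1d\sum_{k=\pi/d,\,2\pi/d,\dots}k^2g(k)-\frac1\pi\int_0^\infty k^2g(k)\,dk,\tag{3}$$

with a common cutoff that is removed at the end.

We shall write $g(k)=\int_0^\infty ds\,e^{-sk^2}K(s)$. Poisson summation in (3) then gives

$$P=-\int_0^\infty\frac{ds}{2s\sqrt{4\pi s}}\,K(s)\,H(d^2/s),\tag{4}$$

where

$$H(x)=2\sum_{p=1}^\infty(2p^2x-1)e^{-p^2x}=1-4\pi^{5/2}x^{-3/2}\sum_{p=1}^\infty p^2e^{-\pi^2p^2/x}.\tag{5}$$

Every term of the first series decreases for $x>3/2$. Every term subtracted in the second form increases for $x<2\pi^2/3$. These ranges overlap, so $H$ decreases strictly from $1$ to $0$. (It is the tail of Kuiper's distribution for the range of a Brownian bridge [15].) Attraction will thus follow if $K>0$.

### 2.1 The case $\gamma^2\ge0$, $\Omega>0$

When $\gamma^2>0$ there is no Cauchy surface, and the quantum state has to be prescribed [3]. We use the normalizable modes of positive frequency with respect to $\partial_t$, which give the spectrum used in [7]. We normalize them with the conserved Klein–Gordon product and populate them with the Bose distribution. Two checks of this prescription are given in Sect. 2.3.

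For $\phi=e^{-i\omega t}\psi\,\sin kz$ with $\omega>0$, the field equation reads

$$-(\nabla+i\omega A)^2\psi=(\omega^2-k^2-m^2)\psi .\tag{6}$$

This is the Landau problem with magnetic field $B=2\Omega\omega$. Its levels are [16]

$$\lambda_\nu=2B\nu-\alpha^2\left(\nu^2-\tfrac14\right),\qquad \nu=\tfrac12,\tfrac32,\dots,\qquad \alpha^2\nu<B,\tag{7}$$

each with $(B-\alpha^2\nu)/2\pi$ states per unit area. For $\alpha>0$ there is also a continuum starting at $\alpha^2/4+B^2/\alpha^2$.

A continuum solution of (6) would require $-\gamma^2\omega^2/\alpha^2\ge k^2+\mu^2$, which is impossible for $k\neq0$. The levels give

$$\omega=2\Omega\nu\pm R,\qquad R=\sqrt{\gamma^2\nu^2+k^2+\mu^2}.\tag{8}$$

We have $B-\alpha^2\nu=\gamma^2\nu\pm2\Omega R$, with $R>\gamma\nu$ and $2\Omega\ge\gamma$. The condition in (7) therefore allows the upper sign for every $\nu$ and always excludes the lower one.

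If $\psi$ has unit $L^2$ norm, the Hellmann–Feynman theorem gives its Klein–Gordon norm as $2\omega-d\lambda_\nu/d\omega=2R$. With a cutoff $e^{-\epsilon\omega}$ we obtain

$$g(k)=\frac1{4\pi}\sum_\nu\left(2\Omega+\frac{\gamma^2\nu}{R}\right)\coth\frac{\beta\omega}{2}\;e^{-\epsilon\omega}.\tag{9}$$

Now write $\coth(\beta\omega/2)\,e^{-\epsilon\omega}=\sum_{j\in\mathbb Z}e^{-\tau_j\omega}$ with $\tau_j=|j|\beta+\epsilon$. Using

$$\frac{e^{-\tau R}}{R}=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-sR^2-\tau^2/4s}\tag{10}$$

and its $\tau$-derivative, we find

$$K(s)=\frac{e^{-\mu^2s}}{(4\pi s)^{3/2}}\sum_{j\in\mathbb Z}e^{-\tau_j^2/4s}\,\Theta(\gamma^2s,2\Omega\tau_j),\tag{11}$$

where

$$\Theta(a,b)=\sum_{\nu=1/2,\,3/2,\dots}(2a\nu+b)\,e^{-a\nu^2-b\nu},\qquad a\ge0 .\tag{12}$$

In particular $\Theta(0,b)=\chi(b)\equiv b/(2\sinh\frac b2)$, and we set $\Theta(0,0)=1$.

The summand in (12) is log-concave in $\nu$ and has unit integral over $\nu>0$. Each term of the sum is at most $4/e$. Hence

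$$0<\Theta\le1+4/e,\tag{13}$$

and dominated convergence allows us to set $\epsilon=0$ in (4).

### 2.2 The case $\gamma^2<0$

Here the space-time is causal and the Matsubara method applies. With $\xi_l=2\pi lT$,

$$K(s)=T\sum_{l\in\mathbb Z}e^{-s(\xi_l^2+m^2)}\,\mathcal K_{2i\Omega\xi_l}(s).\tag{14}$$

The function $\mathcal K_B$ is the diagonal heat kernel of the Landau problem. It is entire in $B$ and is given by [17]

$$\mathcal K_B(s)=\frac{e^{-s\alpha^2/4-sB^2/\alpha^2}}{4\pi s}\left\langle\chi(r)\cosh\frac{Br}{\alpha^2}\right\rangle,\tag{15}$$

where the average is over a centred Gaussian variable $r$ of variance $2\alpha^2s$.

Put $\eta=-\gamma^2/\alpha^2>0$. Poisson summation gives

$$T\sum_le^{-s\eta\xi_l^2}\cos\frac{2\Omega\xi_lr}{\alpha^2}=\frac1{\sqrt{4\pi s\eta}}\sum_{j}\exp\left[-\frac{(j\beta-2\Omega r/\alpha^2)^2}{4s\eta}\right].\tag{16}$$

The two Gaussian exponents combine through the identity

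$$\frac{r^2}{\alpha^2}+\frac{(\tau-2\Omega r/\alpha^2)^2}{\eta}=\tau^2+\frac{(r-2\Omega\tau)^2}{\eta\alpha^2}.\tag{17}$$

The result is again (11), with $\epsilon=0$ and

$$\Theta(a,b)=\int_{-\infty}^\infty\frac{dx}{\sqrt{4\pi|a|}}\,e^{-x^2/4|a|}\,\chi(b+x),\qquad a<0 .\tag{18}$$

This function also obeys (13).

### 2.3 The pressure

Inserting (11) in (4), we obtain for both signs of $\gamma^2$

$$\boxed{P=-\frac1{32\pi^2}\int_0^\infty\frac{ds}{s^3}\,e^{-\mu^2s}\,H\!\left(\frac{d^2}{s}\right)\sum_{j\in\mathbb Z}e^{-j^2\beta^2/4s}\,\Theta\big(\gamma^2s,\,2\Omega\beta|j|\big).}\tag{19}$$

At $T=0$ only $j=0$ remains. Every factor in the integrand is positive and $H$ is strictly decreasing, which proves our first result.

**Result 1.** *For all $\alpha\ge0$, $\Omega\ge0$, $\mu^2\ge0$, $T\ge0$ and $d>0$, the pressure is given by (19) and is strictly attractive. Its magnitude decreases strictly with $d$, and is larger at any $T>0$ than at $T=0$.*

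The first check of the prescription in Sect. 2.1 concerns the threshold $\gamma^2=0$. As $a\to0$, both (12) and (18) tend to $\chi(b)$; for $b=0$, (12) is a Riemann sum for $\int_0^\infty 2xe^{-x^2}dx=1$. By (13), the pressure is therefore continuous where closed time-like curves first appear. Moreover, both branches solve $\partial_a\Theta=-\partial_b^2\Theta$, so for $b>0$ all their derivatives agree at $a=0$.

The second check is the short-distance limit. Both branches give $\Theta(a,0)=1+a/12+O(a^2)$, by the Euler–Maclaurin formula and by Taylor expansion respectively. From (5), $\int_0^\infty xH\,dx=\pi^4/15$ and $\int_0^\infty H\,dx=\pi^2/3$. Thus at $T=0$,

$$P=-\frac{\pi^2}{480\,d^4}+\frac{m^2+(\alpha^2-\Omega^2)/3}{96\,d^2}+O(\ln d).\tag{20}$$

The first term is the flat-space pressure. The numerator of the second is $m^2-\mathcal R/6$, where $\mathcal R=2(\Omega^2-\alpha^2)$ is the scalar curvature, taken negative for anti-de Sitter space. This is the combination required by the local heat kernel expansion.

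Next let $d\to\infty$ with $\gamma^2>0$. For large $s$ the level $\nu=1/2$ dominates, and the sum over $j$ in (19) equals

$$\gamma^2s\,e^{-\gamma^2s/4}\coth\frac{\beta\Omega}{2}\,\big[1+O(1/s)\big].$$

The values of $s$ outside $[d^{1/2},d^{3/2}]$ contribute $O(e^{-cd^{3/2}})$ with $c>0$. Inside this interval, $H(x)=4xe^{-x}[1+O(1/x)]$. The remaining integral is a modified Bessel function, and

$$P\sim-\frac{\gamma^2m_0^2}{4\pi^2}\coth\frac{\beta\Omega}{2}\;K_2(2m_0d),\qquad m_0^2=m^2+\Omega^2 .\tag{21}$$

The force is screened at a rate that depends on neither the temperature nor $\alpha$. For a minimally coupled massless field in the Gödel universe it falls as $d^{-1/2}e^{-\sqrt2\alpha d}$, and it remains attractive as it does so.

The calculation in [7] differs from ours in two respects. Its zeta function, Eq. (12) there, gives every level unit weight and omits the density of states. It also applies the Matsubara replacement to $\omega-2\Omega\nu$ rather than to $\omega$. Even that zeta function corresponds to a positive $K(s)$, however. By (4) it gives attraction once the outer pressure is subtracted, so the reported change of sign is not a property of the spectrum.

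## 3 Casimir force on plates of arbitrary shape in a stationary background

We now turn to finite plates in a causal cavity, where no special prescription for the state is needed. Let

$$ds^2=N^2(dt+A)^2-h,\qquad(\Box+V)\phi=0 .\tag{22}$$

The function $N>0$, the one-form $A$, the spatial metric $h$ and the potential $V$ are smooth and independent of $t$. We assume that in some spatial coordinates $(u^1,u^2,w)$ they are also independent of $w$. No orthogonality or reflection symmetry is required.

The field is confined by Dirichlet walls to a tube $U=Q\times\mathbb R$, where $Q$ is a bounded connected open set of the $u$-plane. The coefficients are smooth and non-degenerate up to the walls. We make two assumptions.

- **Causality.** The slices $t=\text{const}$ are uniformly spacelike in $U$, that is, $v\equiv\sup_UN|A|_h<1$.
- **Stability.** The static operator $L_0=-N^{-1}\nabla\cdot N\nabla+V$ on $U$ has a lower bound $\lambda>0$. This is automatic if $V\ge0$.

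The Dirichlet plates occupy

$$B_1=\{w\le f_1(u)\},\qquad B_2=\{w\ge d+f_2(u)\},\tag{23}$$

where $f_1$ and $f_2$ are arbitrary continuous functions on $\bar Q$. The plates are disjoint for $d>d_0=\max(f_1-f_2)$, and changing $d$ moves $B_2$ rigidly.

For time dependence $e^{\xi t}$ the wave operator becomes

$$L_\xi=\frac{\xi^2}{N^2}-\frac1N(\nabla-\xi A)\cdot N(\nabla-\xi A)+V,\tag{24}$$

acting on $L^2(N\,d\mathrm{vol}_h)$. As usual, we define the free energy of a region $D$ by the one-loop effective action,

$$F(D)=\frac T2\sum_l\ln\det L_{\xi_l}=-\frac T2\sum_l\int_0^\infty\frac{ds}{s}\,\mathrm{Tr}_D\,e^{-sL_{\xi_l}}.\tag{25}$$

To recall why this is the thermodynamic free energy, write $L_\xi=\xi^2a+\xi b+L_0$, with $a=N^{-2}-|A|^2>0$ and $b$ antisymmetric. In any finite real basis, $\det L_\xi=\det a\,\prod(\xi^2+\omega^2)$, where the product runs over the normal frequencies. The Matsubara sum then gives $T\ln(2\sinh\frac{\beta\omega}2)$ for each mode, up to an $\omega$-independent constant. See [18] for the comparison in the continuum.

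The local divergences cancel in the interaction free energy

$$F_{\rm int}=F\big(U\setminus(B_1\cup B_2)\big)-F(U\setminus B_1)-F(U\setminus B_2)+F(U).\tag{26}$$

Here the tube is first closed by distant caps, which are then sent to infinity.

### 3.1 Loop representation

Consider the diffusion generated by $N^{-1}\nabla\cdot N\nabla$. Let $\Pi_s$ be the associated measure on closed paths $X$ of duration $s$ that stay in $U$, weighted by $e^{-\int V}$. Their starting point is integrated over the section $w=0$. The total mass of $\Pi_s$ is the trace of $e^{-sL_0}$ per unit length in $w$.

The essential observation is that $L_\xi$, although not self-adjoint, has *real* coefficients. The Feynman–Kac and Girsanov formulas [19] express its heat kernel through the same paths, with the additional positive factor

$$e^{-\xi^2\sigma-\xi\Phi},\qquad\sigma=\int_0^s\frac{ds'}{N^2(X_{s'})},\qquad\Phi=\oint_XA,\tag{27}$$

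where $\Phi$ is a Stratonovich integral. Reversing a loop preserves $\Pi_s$, $\sigma$ and the set of points visited, and changes the sign of $\Phi$. After the Matsubara sum, each loop therefore carries the weight

$$W=\frac T2\sum_le^{-\xi_l^2\sigma}\cosh(\xi_l\Phi)>0 .\tag{28}$$

At $T=0$, $T\sum_l$ is replaced by $\int d\xi/2\pi$.

As in the flat worldline method [12], only loops that meet both plates survive in (26). The caps can then be removed by monotone convergence. A loop translated by $w_0$ meets $B_1$ when $w_0\le-\min_X(w-f_1)$, and meets $B_2$ when $w_0\ge d-\max_X(w-f_2)$. The allowed translations form an interval of length $(\ell-d)_+$, where

$$\ell(X)=\max_X(w-f_2)-\min_X(w-f_1).$$

Since translation leaves the weights unchanged,

$$F_{\rm int}(d)=-\int_0^\infty\frac{ds}{s}\int d\Pi_s\;W\,(\ell-d)_+ .\tag{29}$$

### 3.2 Convergence

The weight (28) is unbounded in $\Phi$, so we must show that (29) is finite. This is where causality is used. Below, $C$ and $c$ denote positive constants independent of $s$ and $\xi$.

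Choose $p>1$ with $pv^2<1$, and let $1/p+1/q=1$. Hölder's inequality gives

$$I_s(\xi)\equiv\int d\Pi_s\,e^{-\xi^2\sigma-\xi\Phi}(\ell-d)_+\le\left[\int d\Pi_s\,e^{-p\xi^2\sigma-p\xi\Phi}\right]^{1/p}\left[\int d\Pi_s\,(\ell-d)_+^q\right]^{1/q}.\tag{30}$$

The first bracket is the trace per unit length of $e^{-sL'}$, where $L'$ is (24) with $\xi^2/N^2$ replaced by $p\xi^2/N^2$ and $\xi A$ by $p\xi A$. Its symmetric part satisfies

$$\mathrm{Re}\,L'=L_0+p\xi^2\big(N^{-2}-p|A|^2\big)\ge L_0+c\,\xi^2 .\tag{31}$$

On a capped tube, apply Gram–Schmidt to the generalized eigenvectors of $L'$. This gives orthonormal vectors $e_i$ such that the numbers $\langle e_i,L'e_i\rangle$ are the eigenvalues of $L'$. Lidskii's theorem and Jensen's inequality then yield

$$\mathrm{Tr}\,e^{-sL'}\le\sum_ie^{-s\langle e_i,\mathrm{Re}L'\,e_i\rangle}\le\mathrm{Tr}\,e^{-s\,\mathrm{Re}L'}\le e^{-c\xi^2s}\,\mathrm{Tr}\,e^{-sL_0}.\tag{32}$$

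Dividing by the length and removing the caps, we bound the first bracket by $Cs^{-3/2}e^{-c\xi^2s-\lambda s/2}$.

The second bracket does not involve $A$. It receives contributions only from loops whose diameter is at least the distance between the plates. Also, $\ell$ exceeds the extent of the loop in $w$ by at most a constant. The standard Gaussian estimates for a diffusion with bounded smooth coefficients therefore bound this bracket by

$$Cs^{-3/2}(1+s)^q\,e^{-c/s+sV_-},\qquad V_-=\max(0,-\inf V).$$

Taking $p$ so close to 1 that $V_-/q<\lambda/4p$, we obtain $I_s(\xi)\le Ce^{-c(\xi^2s+s+1/s)}$. Since $\xi^2s+1/s\ge2|\xi|$, it follows that

$$\int_0^\infty\frac{ds}{s}\,I_s(\xi)\le Ce^{-c|\xi|}.\tag{33}$$

Thus (29) converges for every $d>d_0$ and $T\ge0$.

### 3.3 The force

By (29), $F_{\rm int}$ is a concave function of $d$. Taking the right derivative, we find

$$\boxed{F_{\rm Casimir}=-\frac{\partial F_{\rm int}}{\partial d}=-\int_0^\infty\frac{ds}{s}\int_{\ell>d}d\Pi_s\;\frac T2\sum_le^{-\xi_l^2\sigma}\cosh(\xi_l\Phi).}\tag{34}$$

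For $d_0<d'<d$, the indicator of $\ell>d$ is at most $(\ell-d')_+/(d-d')$. Hence the bound (33) also holds for the terms of (34).

The loops with $\ell>d$ form a non-empty open set, which has positive measure and shrinks as $d$ grows. The one-form $A$ enters only through $\cosh(\xi_l\Phi)$. This function has non-negative Taylor coefficients and equals 1 for $l=0$, while the terms with $l\ne0$ are bounded by (33). These facts prove our second result.

**Result 2.** *Under the causality and stability assumptions, the following hold for arbitrary plate profiles, all $d>d_0$ and all $T\ge0$.*

1. *The force is finite and strictly attractive, and its magnitude is non-increasing in $d$.*
2. *If $A$ is replaced by $\kappa A$ with $|\kappa|\le1$, at fixed $N$, $h$ and $V$, then $|F_{\rm Casimir}|$ is a convergent power series in $\kappa^2$ with non-negative coefficients. In particular,*
$$|F_{\rm Casimir}[A]|\ge|F_{\rm Casimir}[0]| .\tag{35}$$
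3. *As $T\to\infty$ at fixed geometry, $F_{\rm Casimir}[A]-F_{\rm Casimir}[0]=O(Te^{-cT})$, while $|F_{\rm Casimir}[0]|$ grows at least linearly in $T$.*

Inequality (35) points in the opposite direction to the familiar diamagnetic inequality [19]. A magnetic field attaches a phase to each loop, whereas frame dragging attaches a real exponential, because the role of the charge is played by the imaginary frequency. Statement 3 is the analogue of the Bohr–van Leeuwen theorem.

### 3.4 Application to the Gödel universe

For the Gödel universe, $N=1$, $A=e^{\alpha x}dy$ and $h=dx^2+\frac12e^{2\alpha x}dy^2+dz^2$. A redefinition of $t$ adds a gradient to $A$. Let $r_c=(2/\alpha)\ln(1+\sqrt2)$ be Gödel's critical radius. The causality assumption holds for any bounded cross-section whose closure lies in one of the following regions.

- **Displacement along $z$.** In the rotationally symmetric gauge, $|A|=\sqrt2\tanh(\alpha r/2)$. This is less than 1 for $r<r_c$.
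- **Displacement along $y$.** For $A=(e^{\alpha x}-1/\sqrt2)\,dy$, we have $|A|=|\sqrt2-e^{-\alpha x}|$. This is less than 1 for $|x|<r_c/2$.
- **Displacement along $x$.** Translation of $x$ at fixed $u=ye^{\alpha x}$ is an isometry. For $A=-\alpha u\,dx+\alpha^2u^2du/(2+\alpha^2u^2)$, we have $|A|^2=2\alpha^2u^2/(2+\alpha^2u^2)$. This is less than 1 for $|u|<\sqrt2/\alpha$.

The separation $d$ is unrestricted in all three cases. The force is therefore attractive both along and across the rotation axis.

Finally, causality cannot be dropped from (35). Consider the infinite plates of Sect. 2 at fixed $\alpha$ and $m$. If $\gamma^2<0$, the loop representation gives $\mathcal K_{2i\Omega\xi}\ge\mathcal K_0$. By (4) and (14), $|P(\Omega)|\ge|P(0)|$ for all $d$ and $T$, and continuity extends this to $\gamma^2=0$.

Now let $\gamma^2>0$. For the comparison pressure at $\Omega=0$, (18) gives $\Theta(-\alpha^2s,0)\ge c(1+s)^{-1/2}$. Keep only $j=0$ in (19), and restrict $s$ to $[d/\mu,\,d/\mu+1]$, or to $[d^2,2d^2]$ if $\mu=0$. This shows that $|P(0)|$ is at least $e^{-2\mu d}$ times an inverse power of $d$, for large $d$. On the other hand, (21) decays at the rate $2m_0$, with $m_0^2=\mu^2+\gamma^2/4>\mu^2$. Hence $P(\Omega)/P(0)\to0$ as $d\to\infty$.

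**Result 3.** *For infinite plates in (1), at any fixed temperature, $|P(\Omega)|\ge|P(0)|$ holds for all separations if and only if the space-time has no closed time-like curves.*

## 4 Consequences for the induced inhomogeneity

In the scenario of [7,8], the Casimir force deforms a cell of matter during a short Gödel phase. The results above constrain this mechanism in three ways.

First, the force does not change sign at the rotation scale. In the geometries treated here it always draws the layers together, whether they are displaced along the rotation axis or across it.

Second, in a causal cell at high temperature, the contribution of frame dragging is exponentially small by Result 2. For a cell of given shape, the remaining dependence on direction comes from the static metric $h$.

Third, the estimate in [7] uses a force proportional to $1/(\alpha\beta d^2)$ at small $\beta$ and $d$. For $\beta\ll d\ll\Omega^{-1},\alpha^{-1},\mu^{-1}$, we may set $\Theta\to1$ in (19) and replace the sum over $j$ by $\sqrt{4\pi s}/\beta$. Since $\int_0^\infty x^{1/2}H\,dx=2\sqrt\pi\,\zeta(3)$, the leading pressure is

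$$P\simeq-\frac{\zeta(3)}{8\pi\beta d^3},\tag{36}$$

which does not contain the rotation. The density contrast estimated in [7] should therefore be recalculated. This needs a dynamical model of the layers, which we do not attempt here.

## 5 Conclusion

We obtained the exact thermal Casimir pressure (19) for plates normal to the axis in Gödel-type space-times. In the acausal members of the family it refers to the mode prescription of Sect. 2.1, and it joins continuously to the causal result. The pressure is always attractive, contrary to [7,9].

For causal stationary tubes we proved attraction for arbitrary plate profiles and temperatures, and showed that frame dragging can only increase it. For infinite plates, closed time-like curves change this behaviour at large distance: rotation then screens the force, but still does not reverse it.
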